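# Lattice Points on One-Sheeted Hyperboloids by Elementary Means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lowry-Duda used the spectral theory of automorphic forms to count the integer points of bounded size on a one-sheeted hyperboloid, with a power saving in every dimension $d\ge3$. We give a short elementary proof of this theorem, with a larger saving in each dimension. It rests on Jacobi's formulas for sums of two and four squares and on one fourth-moment computation, which is included.

## 1. Introduction

Fix integers $d\ge 3$ and $h\ge1$. Let $N_{d,h}(R)$ count the integer solutions of
$$X_1^2+\cdots+X_{d-1}^2=X_d^2+h,\qquad X_1^2+\cdots+X_d^2\le R .$$
Estimating $N_{d,h}(R)$ is a constrained form of the Gauss circle problem. Duke, Rudnick and Sarnak [DRS] studied counts of this kind by harmonic analysis. When $d=3$ and $h$ is a square, a logarithm appears, and Oh and Shah [OS] obtained the leading term by ergodic methods. The principal result on hyperboloids in Lowry-Duda's thesis covers all $d$ and $h$.

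**Theorem 1.1** ([LD, Theorem 5.1.2 and the Sharp Main Theorem of §5.5]). *There are constants $C'$ and $C$ such that*
$$N_{d,h}(R)=\delta_{[d=3]}\,\delta_{[h=\square]}\,C'R^{1/2}\log R+CR^{d/2-1}+O(R^{d/2-1-\lambda_d+\epsilon}),\qquad \lambda_d=\frac{d-2}{6d+26}.$$

Thus $\lambda_3=\frac1{44}$, $\lambda_4=\frac1{25}$, and $\lambda_d<\frac16$ for all $d$. The proof in [LD] continues a shifted convolution series meromorphically, using spectral expansions in integral and half-integral weight. We prove the following stronger statement by direct counting.

**Theorem 1.2.** *For all $d\ge3$ and $h\ge1$ there is a constant $C_{d,h}$ such that, for every $\epsilon>0$,*
$$N_{d,h}(R)=\delta_{[d=3]}\,\delta_{[h=\square]}\,\frac{4\sqrt2}{\pi}R^{1/2}\log R+C_{d,h}R^{d/2-1}+O(R^{d/2-1-\eta_d+\epsilon}),$$
*where $\eta_3=\frac1{36}$, $\eta_4=\frac1{16}$, and $\eta_d=\frac12$ for $d\ge5$.*

The short-interval bound of [LD] is an ingredient in the original proof. Here it is a consequence.

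**Corollary 1.3.** *If $R^{1-\eta_d}\le H\le R/2$, then $N_{d,h}(R+H)-N_{d,h}(R-H)\ll HR^{d/2-2+\epsilon}$.*

The smoothed expansions and the results on cusp forms in [LD] are separate theorems, which we do not treat.

Other methods reach parts of this problem. For $d\ge4$ there is Heath-Brown's form of the circle method [HB]. For $d=3$ and square $h$, Kelmer and Kontorovich [KK] obtain the second main term spectrally. Huang [Hu] and Baier [B] treat smoothed counts with square $h$ growing, by the circle method and by factoring in $\mathbb Z[i]$ respectively. Both use Weil's bound, and Baier also finds that the leading coefficient does not depend on $h$. We claim no record for our exponents.

The closest antecedents of our argument are older. Hooley [Ho] estimated $\sum\tau(n^2+h)$ by passing through binary quadratic forms to Kloosterman sums, and we follow that route in dimension 3. Estermann [E] applied Kloosterman sums to the determinant equation that we meet in dimension 4. The fourth-moment idea is Kloosterman's [K], and the passage from exponential sums to rectangles is standard (see [S]). The argument for $d\ge5$ is routine and may well be folklore.

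### Overview of Methodology

Let $r_j(n)$ count the representations of $n$ as a sum of $j$ squares. On the hyperboloid, the size condition reads $2X_d^2+h\le R$. Hence
$$N_{d,h}(R)=M_d(T):=\sum_{|z|\le T}r_{d-1}(z^2+h),\qquad T=\sqrt{(R-h)/2}.$$

For $d\ge5$, we apply Jacobi's formula to four of the squares. Small divisors dominate, and no cancellation is needed.

For $d=3$ and $d=4$, we apply Jacobi's formula to two of the squares. This leads to the equation $ab-uv=h$, and then to points on modular hyperbolas. We run Kloosterman's argument once, for all moduli and for any weight with the symmetry of the hyperbola. The resulting Proposition 3.1 absorbs the parity conditions, characters and common factors, and it applies directly to sharp cutoffs. In particular, we need no automorphic forms, Weil bound, smoothing or oscillatory integrals.

## 2. Tools and Notation

Implied constants may depend on $d$, $h$ and $\epsilon$, and $T$ is large. We write $e(x)=e^{2\pi ix}$ and $x_+=\max(x,0)$. The nontrivial character modulo 4 is $\chi$, and $\tau$ is the divisor function.

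Jacobi's formulas [HW, Theorems 278 and 386] state that for $n\ge1$,
$$r_2(n)=4\sum_{ab=n}\chi(a),\qquad r_4(n)=8\sum_{\substack{b\mid n\\4\nmid b}}b=8n\sum_{a\mid n}\frac{J(a)}{a},\tag{2.1}$$
where $J(a)=-3$ if $4\mid a$ and $J(a)=1$ otherwise.

We also use three textbook facts:

- $\tau(n)\ll n^\epsilon$.
- The positive definite symmetric integer $2\times2$ matrices of determinant $h$ form finitely many $\mathrm{SL}_2(\mathbb Z)$-orbits under $S\mapsto\gamma^{\mathsf T}S\gamma$.
- The $L$-function of a nonprincipal Dirichlet character is continuous at $1$.

## 3. Weights on Modular Hyperbolas

Fix an integer $k\ne0$, on which implied constants in this section may depend. Let $q=4\ell$ with $\ell\ge1$. Call $W:(\mathbb Z/q\mathbb Z)^2\to[-2,2]$ *admissible* if

1. $W(x,y)=0$ unless $xy\equiv k \pmod \ell$, and
2. $W(\xi x,\xi^{-1}y)=W(x,y)$ for every unit $\xi$ modulo $q$ with $\xi\equiv1\pmod 4$.

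Write $\langle W\rangle$ for the mean value of $W$. For given $x$, the congruence $xy\equiv k\pmod\ell$ has $(x,\ell)$ solutions if $(x,\ell)\mid k$ and none otherwise. So it has at most $|k|$ solutions, and
$$\langle |W|\rangle\ll 1/q. \tag{3.1}$$

**Proposition 3.1.** *Let $W$ be admissible. Let $\Omega\subset\mathbb R^2$ be a bounded set whose boundary is covered by $O(1)$ curves of length at most $D$. Then*
$$\sum_{(x,y)\in\Omega\cap\mathbb Z^2}W(x,y)=\langle W\rangle\operatorname{area}(\Omega)+O\big((D+q)\,q^{-1/8+\epsilon}\big).$$

The proof uses two lemmas. Put $\widehat W(m,n)=\sum_{x,y \bmod q}W(x,y)\,e\big((mx+ny)/q\big)$.

**Lemma 3.2.** *If $W$ is admissible, then $\widehat W(m,n)\ll (m,n,q)^{1/4}q^{3/4+\epsilon}$.*

*Proof.* By orthogonality, $\sum_{m,n\bmod q}|\widehat W(m,n)|^4\ll q^2E$, where $E$ counts the solutions modulo $\ell$ of
$$x_iy_i\equiv k\quad(1\le i\le4),\qquad x_1+x_2\equiv x_3+x_4,\qquad y_1+y_2\equiv y_3+y_4 .$$
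Multiply the last congruence by $x_1x_2x_3x_4$ and use the others. This gives $k(x_1+x_2)(x_3x_4-x_1x_2)\equiv0$, which is
$$k\,A_1A_2A_3\equiv0\pmod\ell,\qquad A_1=x_1+x_2,\quad A_2=x_1-x_3,\quad A_3=x_1-x_4 .$$
Therefore $\ell/(k,\ell)$ has a factorization $\ell_1\ell_2\ell_3$ with $\ell_i\mid A_i$. There are $O(\ell^\epsilon)$ factorizations, and each allows at most $|k|\ell^2$ triples $(A_i)$. Since $A_1+A_2+A_3\equiv2x_1$, each triple comes from at most two quadruples $(x_i)$. Each of these has at most $k^4$ choices of $(y_i)$. Thus $E\ll q^{2+\epsilon}$ and
$$\sum_{m,n\bmod q}|\widehat W(m,n)|^4\ll q^{4+\epsilon}.$$

By condition 2, $\widehat W(\xi m,\xi^{-1}n)=\widehat W(m,n)$ for a group of $\varphi(q)/2$ units $\xi$. Let $g=(m,n,q)$. A unit fixing $(m,n)$ is congruent to $1$ modulo $q/g$, so there are at most $g$ of them. The value $\widehat W(m,n)$ therefore occurs at least $\varphi(q)/2g\gg q^{1-\epsilon}/g$ times in the fourth moment. $\square$

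**Lemma 3.3.** *If $W$ is admissible and $I_1,I_2$ are half-open intervals of length at most $q$, then*
$$\sum_{x\in I_1,\,y\in I_2}W(x,y)=\langle W\rangle|I_1||I_2|+O(q^{3/4+\epsilon}).$$

*Proof.* Insert the expansion $W(x,y)=q^{-2}\sum\widehat W(m,n)e(-(mx+ny)/q)$, taken over $-q/2<m,n\le q/2$. By (3.1), the zero frequency gives the main term with error $O(1)$. Since $\sum_{x\in I_j}e(mx/q)\ll q/(1+|m|)$, the other frequencies contribute
$$\ll q^{3/4+\epsilon}\sum_{(m,n)\ne(0,0)}\frac{(m,n,q)^{1/4}}{(1+|m|)(1+|n|)}\ll q^{3/4+\epsilon}\sum_{g\mid q}\frac{(\log q)^2}{g^{3/4}}\ll q^{3/4+2\epsilon}.\qquad\square$$

*Proof of Proposition 3.1.* Tile the plane by half-open squares of side $q$. Cut each square into $K^2$ half-open cells of side $q/K$, where $K=\lceil q^{1/8}\rceil$. With $L=1+D/q$, the boundary of $\Omega$ meets $O(L)$ squares and $O(KL)$ cells.

A square that misses the boundary lies inside or outside $\Omega$, and by periodicity it produces no error.

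In the other squares, join the cells lying in the interior of $\Omega$ into maximal horizontal runs. Each run ends at a boundary cell or at the edge of its square, so there are $O(KL)$ runs. By Lemma 3.3, each produces an error $O(q^{3/4+\epsilon})$.

Finally, $|W|$ is also admissible. By Lemma 3.3 and (3.1), a boundary cell contributes $O(q/K^2+q^{3/4+\epsilon})=O(q^{3/4+\epsilon})$ to either side. The total error is $O(KLq^{3/4+\epsilon})$, as claimed. $\square$

## 4. Reducing to a Determinant Equation

**Proposition 4.1.** *For $d\in\{3,4\}$,*
$$M_d(T)=8\sum\big(\chi(a)+\chi(b)\big)+O(T^{d-3+\epsilon}),$$
*where the sum is over positive integers $a,b,u,v$ with*
$$ab-uv=h,\qquad a<v,\qquad u+v\le2T,\qquad u\equiv v\pmod 2,$$
*and also $u=v$ if $d=3$.*

*Proof.* We have $M_d(T)=\sum r_2(z^2-y^2+h)$ over $|z|\le T$, where $y\in\mathbb Z$ if $d=4$ and $y=0$ if $d=3$. Put $u=z-y$ and $v=z+y$. The terms with $-h\le uv\le0$ contribute $O(T^{d-3})$. In the remaining terms $u$ and $v$ have the same sign. By (2.1), these terms give $8\sum\chi(a)$, summed as in the statement but without the condition $a<v$.

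The inequalities $a<v$ and $b<u$ cannot both hold, because $ab>uv$. If neither holds, then $h=(a-v)b+v(b-u)$ forces $\min(u,v)\le h$, and these solutions number $O(T^{d-3+\epsilon})$. The involution $(a,b,u,v)\mapsto(b,a,v,u)$ carries the solutions with $b<u$ to those with $a<v$, which accounts for the term $\chi(b)$. $\square$

## 5. Proof of the Main Theorems

### Dimension at least 5

Put $m=d-4$. For $w=(y,z)\in\mathbb Z^{m-1}\times\mathbb Z$, let $F(w)=z^2-|y|^2+h$. Then $M_d(T)=\sum r_4(F(w))$, summed over the $O(T^m)$ points $w$ with $|z|\le T$ and $F(w)\ge0$. Only $O(T^{m-1})$ of these have $F(w)=0$. For each of the others, the divisors $a>T$ in (2.1) contribute $O(T^{1+\epsilon})$. Hence
$$M_d(T)=8\sum_{a\le T}\frac{J(a)}a\sum_{\substack{|z|\le T\\ a\mid F(w)}}F(w)_++O(T^{m+1+\epsilon}).$$

In the relevant range, $F_+$ has size $O(T^2)$ and Lipschitz constant $O(T)$. Comparing with an integral over cubes of side $a$, we find that each residue class of $w$ modulo $a$ contributes
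$$a^{-m}\big(c_mT^{m+2}+O(aT^{m+1})\big),\qquad c_m=\int_{|z|\le1}(z^2-|y|^2)_+\,dw .$$
So the inner sum equals $\rho(a)\big(c_mT^{m+2}+O(aT^{m+1})\big)$, where $\rho(a)$ is the proportion of classes with $a\mid F(w)$.

For $a\le x$, the cube $(0,x]^m$ contains $\gg(x/a)^m$ complete periods. Therefore
$$x^m\sum_{a\le x}\rho(a)\ll\sum_{w\in(0,x]^m}\#\{a\le x: a\mid F(w)\}\ll x^{m+\epsilon},$$
where the $O(x^{m-1})$ zeros of $F$ contribute at most $x$ each. Thus $\sum_{a\le T}\rho(a)\ll T^\epsilon$ and $\sum_{a>T}\rho(a)/a\ll T^{\epsilon-1}$. We conclude that
$$M_d(T)=8c_m\Big(\sum_{a\ge1}\frac{J(a)\rho(a)}a\Big)T^{d-2}+O(T^{d-3+\epsilon}).\tag{5.1}$$

### Dimension 4

Fix $a<2T$ in Proposition 4.1. Define
$$W_a(u,v)=\chi(a)+\chi\Big(\frac{uv+h}{a}\Big)\quad\text{if } a\mid uv+h\text{ and }u\equiv v \pmod 2,$$
and $W_a(u,v)=0$ otherwise. This weight is admissible with $q=4a$ and $k=-h$. It is summed over the triangle $u>0$, $v>a$, $u+v\le 2T$, which has area $\frac12(2T-a)^2$. By Proposition 3.1, the error for each $a$ is $O(Ta^{-1/8+\epsilon})$. Hence
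$$M_4(T)=4\sum_{a<2T}\langle W_a\rangle(2T-a)^2+O(T^{15/8+\epsilon}).$$

Write $a=2^jc$ with $c$ odd. Then $W_a=\chi(c)\,\mathbf 1_{c\mid uv+h}\,W_{2^j}$. Sorting by $g=(u,c)$ shows that $uv\equiv-h\pmod c$ has $\sum_{g\mid(c,h)}g\,\varphi(c/g)$ solutions. The Chinese remainder theorem now gives
$$a\langle W_a\rangle=2^j\langle W_{2^j}\rangle\,\chi(c)\sum_{g\mid(c,h)}\frac{\varphi(c/g)}{c/g}.$$
Here $2^j\langle W_{2^j}\rangle\ll1$ by (3.1). Also,
$$\sum_{n\le x}\chi(n)\frac{\varphi(n)}n=\sum_{n\le x}\frac{\mu(n)\chi(n)}n\sum_{l\le x/n}\chi(l)\ll\log 2x .$$
Summing over $c$, $g$ and $j$ yields $\sum_{a\le x}a\langle W_a\rangle\ll\log^22x$.

By partial summation, $\mathfrak S=\sum_{a\ge1}\langle W_a\rangle$ converges, and its tail beyond $2T$ is $O(T^{\epsilon-1})$. Likewise, the terms $-4Ta$ and $a^2$ in $(2T-a)^2$ contribute $O(T^{1+\epsilon})$. Therefore
$$M_4(T)=16\,\mathfrak S\,T^2+O(T^{15/8+\epsilon}).\tag{5.2}$$

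### Dimension 3

Proposition 4.1 now counts the positive definite matrices $S=\left(\begin{smallmatrix}a&z\\ z&b\end{smallmatrix}\right)$ of determinant $h$ with $a<z\le T$, weighted by $\chi(a)+\chi(b)$.

Let $\Gamma=\{\gamma\in\mathrm{SL}_2(\mathbb Z):\gamma\equiv I \bmod 4\}$. This group has finite index, so the positive definite matrices of determinant $h$ form finitely many $\Gamma$-orbits. The weight is constant on each orbit. The action is also free: stabilizers are finite, and an element of $\Gamma$ of finite order has trace $\pm2$, so it is $\pm I$ and hence $I$.

Fix an orbit representative $Q=\left(\begin{smallmatrix}\alpha&\beta\\ \beta&\alpha'\end{smallmatrix}\right)$, and write $Q(r,s)=\alpha r^2+2\beta rs+\alpha's^2\asymp r^2+s^2$. The orbit consists of the matrices
$$S=\gamma^{\mathsf T}Q\gamma,\qquad\gamma=\begin{pmatrix}r&r'\\ s&t\end{pmatrix}\in\Gamma .$$
The first column of $\gamma$ ranges over the set $P$ of primitive vectors $(r,s)\equiv(1,0)\pmod4$, and $a=Q(r,s)$. For a fixed first column, the second column ranges over a coset of $4\mathbb Z(r,s)$. Thus $z$ runs once through one residue class modulo $4a$.

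Let $n(r,s)$ count the members of that class with $a<z\le T$, and put $f(r,s)=(T/Q(r,s)-1)_+$. Both vanish unless $Q(r,s)<T$, and $n=\frac14f+O(1)$.

**Lemma 5.1.** *We have $\sum_Pn(r,s)=\frac14\sum_Pf(r,s)+O(T^{17/18+\epsilon})$.*

*Proof.* The $O(T^{17/18})$ vectors with $|s|\le T^{4/9}$ and $Q(r,s)<T$ are covered by $n=\frac14f+O(1)$.

Now fix $s$ with $4\mid s$ and $T^{4/9}<|s|\ll T^{1/2}$, and put $q=4|s|$. The matrices $\gamma\in\Gamma$ with this entry $s$ correspond to the pairs $(r,t)$ with $r\equiv1\pmod 4$ and $rt\equiv1\pmod q$. The indicator function of these pairs is admissible with $k=1$, and its mean is $\varphi(q)/2q^2$.

Since $r'=(rt-1)/s$, we have $sz=t\,Q(r,s)-(\alpha r+\beta s)$. So $a<z\le T$ says that $Q(r,s)<T$ and that $t$ lies between
$$s+\frac{\alpha r+\beta s}{Q(r,s)}\qquad\text{and}\qquad\frac{sT+\alpha r+\beta s}{Q(r,s)} .$$
This region of the $(r,t)$-plane has area $|s|\int f(r,s)\,dr$ and lies in a square of side $O(T/|s|)$. It is bounded by the graphs of two rational functions of bounded degree. These split into $O(1)$ monotone arcs, each of length $O(T/|s|)$. As $q\ll T/|s|$, Proposition 3.1 gives
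$$\sum_{r:\,(r,s)\in P}n(r,s)=\frac14\cdot\frac{\varphi(q)}{2q}\int f(r,s)\,dr+O(T|s|^{-9/8+\epsilon}).$$

By Möbius inversion, an interval $I$ contains $\frac{\varphi(q)}{2q}|I|+O(\tau(q))$ integers $r$ with $(r,s)\in P$. The function $r\mapsto f(r,s)$ is unimodal with maximum $O(T/s^2)$. So partial summation gives
$$\sum_{r:\,(r,s)\in P}f(r,s)=\frac{\varphi(q)}{2q}\int f(r,s)\,dr+O(T|s|^{-2+\epsilon}).$$
Compare the two formulas and sum the errors over $|s|>T^{4/9}$. The total is $O(T^{17/18+\epsilon})$. $\square$

Let $P_Q(x)$ count the vectors in $P$ with $Q(r,s)\le x$. We count lattice points in an ellipse, and remove the common factors, which are odd, by Möbius inversion. For $x\ge1$ this gives
$$P_Q(x)=\sum_{\substack{g\le\sqrt x\\ g\text{ odd}}}\mu(g)\Big(\frac{\pi x}{16\sqrt h\,g^2}+O\Big(\frac{\sqrt x}g\Big)\Big)=\kappa x+O(\sqrt x\log2x),\qquad\kappa=\frac1{2\pi\sqrt h}.$$
Consequently, for a constant $B_Q$,
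$$\sum_Pf(r,s)=T\int_1^TP_Q(x)\frac{dx}{x^2}=\kappa T\log T+B_QT+O(T^{1/2}\log T).$$

We now sum over the orbits. Interchanging the diagonal entries of $S$ permutes the orbits, so $\sum_Q\chi(\alpha')=\sum_Q\chi(\alpha)$. Proposition 4.1 and Lemma 5.1 therefore give, for a constant $B$,
$$M_3(T)=A\,T\log T+BT+O(T^{17/18+\epsilon}),\qquad A=4\kappa\sum_Q\chi(\alpha).\tag{5.3}$$

**Lemma 5.2.** *If $h$ is a square, then $A=16/\pi$. Otherwise $A=0$.*

*Proof.* Let $\nu(a)$ count the roots of $z^2\equiv-h\pmod a$. Count the matrices $S$ with $a\le x$ and $0\le z<4a$, weighted by $\chi(a)$, first directly and then orbit by orbit. This shows that
$$4\sum_{a\le x}\chi(a)\nu(a)=\sum_Q\chi(\alpha)P_Q(x)=\tfrac14Ax+o(x).$$
Hence $A=16\lim_{\sigma\to1^+}(\sigma-1)Z(\sigma)$, where $Z(\sigma)=\sum_{a\ge1}\chi(a)\nu(a)a^{-\sigma}$.

For $p\nmid2h$ and $i\ge1$ we have $\nu(p^i)=1+\left(\frac{-h}p\right)$, so the Euler factor of $Z$ at $p$ is
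$$\frac{1+\left(\frac hp\right)p^{-\sigma}}{1-\chi(p)p^{-\sigma}}.$$
The factor at $2$ is $1$. The factors at odd $p\mid h$ are continuous at $\sigma=1$, since $\nu(p^i)$ is bounded in $i$. Up to finitely many factors continuous at $1$, the series $Z(\sigma)$ is thus $L(\sigma,\chi)L\big(\sigma,(\frac{4h}{\cdot})\big)/\zeta(2\sigma)$. If $h$ is not a square, this stays bounded, and $A=0$.

Suppose $h$ is a square and $p^{2j}\,\|\,h$ with $p$ odd. Then $\nu(p^i)=p^{\lfloor i/2\rfloor}$ for $i\le2j$, and $\nu(p^i)=(1+\chi(p))p^j$ for $i>2j$. Summing, the Euler factor at $\sigma=1$ equals $(1+p^{-1})/(1-\chi(p)p^{-1})$, whatever the value of $j$. Therefore
$$\frac A{16}=\lim_{\sigma\to1^+}(\sigma-1)\frac{\zeta(\sigma)L(\sigma,\chi)}{(1+2^{-\sigma})\zeta(2\sigma)}=\frac{\pi/4}{\frac32\cdot\frac{\pi^2}6}=\frac1\pi .\qquad\square$$

### The Sharp Count and Short Intervals

Substitute $T=(R/2)^{1/2}+O(R^{-1/2})$ into (5.1), (5.2) and (5.3). The savings $T^{-1}$, $T^{-1/8}$ and $T^{-1/18}$ become $R^{-1/2}$, $R^{-1/16}$ and $R^{-1/36}$. When $d=3$ and $h$ is a square, the coefficient of $R^{1/2}\log R$ is $\frac{16}\pi\cdot\frac1{2\sqrt2}=\frac{4\sqrt2}\pi$. This proves Theorem 1.2.

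Since $\eta_d>\lambda_d$ for every $d\ge3$, Theorem 1.1 follows. Subtracting the formula at $R-H$ from the formula at $R+H$ proves Corollary 1.3. $\square$

**Remark 5.3.** In [LD] the constants are described through the rightmost pole of $\sum_z r_{d-1}(z^2+h)(2z^2+h)^{-s}$. This series equals $s\int_0^\infty N_{d,h}(R)R^{-s-1}\,dR$, so Theorem 1.2 also recovers the location, order and principal part of that pole in terms of the constants above.

## References

[B] S. Baier, *Solutions of $x_1^2+x_2^2-x_3^2=n^2$ with small $x_3$, revisited*, arXiv:2211.00412, version of October 2026.

[DRS] W. Duke, Z. Rudnick and P. Sarnak, *Density of integer points on affine homogeneous varieties*, Duke Math. J. 71 (1993).

[E] T. Estermann, *Über die Darstellungen einer Zahl als Differenz von zwei Produkten*, J. Reine Angew. Math. 164 (1931).

[HB] D. R. Heath-Brown, *A new form of the circle method, and its application to quadratic forms*, J. Reine Angew. Math. 481 (1996).

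[Ho] C. Hooley, *On the number of divisors of quadratic polynomials*, Acta Math. 110 (1963).

[Hu] Z. Huang, *Quantitative strong approximation for ternary quadratic forms I*, arXiv:2412.03350.

[HW] G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, Oxford University Press.

[K] H. D. Kloosterman, *On the representation of numbers in the form $ax^2+by^2+cz^2+dt^2$*, Acta Math. 49 (1926).

[KK] D. Kelmer and A. Kontorovich, *Effective equidistribution of shears and applications*, Math. Ann. 370 (2018).

[LD] D. Lowry-Duda, *On Some Variants of the Gauss Circle Problem*, Ph.D. thesis, Brown University, 2017, arXiv:1704.02376.

[OS] H. Oh and N. Shah, *Limits of translates of divergent geodesics and integral points on one-sheeted hyperboloids*, Israel J. Math. 199 (2014).

[S] I. E. Shparlinski, *Modular hyperbolas*, arXiv:1103.2879.
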